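# Strichartz estimates and surface waves for fractional Hardy operators in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dispersive flows generated by the regional fractional Laplacian in a half-space plus a Hardy potential $\lambda x_d^{-\alpha}$. For every $d\ge2$, every $\alpha\in(0,2)$ and every admissible coupling, including the critical one, we determine all global Strichartz estimates with finite spatial exponent. The answer jumps at the coupling $\lambda_0$ of the restricted fractional Laplacian. For $\lambda\ge\lambda_0$ all Euclidean estimates hold, endpoints included. For $\lambda<\lambda_0$, and in particular for the regional fractional Laplacian itself, the flat boundary carries infinitely many branches of surface waves, and exactly one dimension of dispersion is lost. The same jump appears in the well-posedness theory of the cubic Schrödinger equation.

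## 1. Introduction

### 1.1. Statement of the problem and main result

Let $d\ge2$ and $\alpha\in(0,2)$. We write $x=(x',x_d)\in\mathbb R^d_+=\mathbb R^{d-1}\times\mathbb R_+$ and always extend functions by zero to $x_d\le0$. The Hardy operator of [FM23, BM23] is
$$L=L_\lambda=(-\Delta)^{\alpha/2}_{\mathbb R^d_+}+\lambda x_d^{-\alpha},$$
where the first term is the regional fractional Laplacian. Equivalently, $L$ is the Friedrichs extension of the form
$$\|(-\Delta)^{\alpha/4}u\|^2_{L^2(\mathbb R^d)}+\mu\int\frac{|u|^2}{x_d^\alpha}\,dx,\qquad \mu:=\lambda-\lambda_0,\quad\lambda_0:=\frac{\Gamma(\alpha)}\pi\sin\frac{\pi\alpha}2>0,$$
on $C_c^\infty(\mathbb R^d_+)$. Thus $L_{\lambda_0}$ is the restricted fractional Laplacian. By [BD11], $L\ge0$ precisely when $\lambda\ge\lambda_*:=\lambda_0-\Gamma(\frac{1+\alpha}2)^2/\pi$. The boundary behavior is described by the unique $\sigma\in[\frac{\alpha-1}2,\alpha)$ with
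$$\pi\mu=\Gamma(1+\sigma)\Gamma(\alpha-\sigma)\sin\frac{\pi(2\sigma-\alpha)}2 .$$
One has $\sigma<0$ only if $\alpha<1$ and $\lambda<0$.

Frank and Merz [FM23] and Bui and Merz [BM23] compared the Sobolev spaces generated by these operators, and [BM23] proposes nonlinear Schrödinger equations as an application. Such applications also require Strichartz estimates. We study them for all flows $e^{-itL^{a/\alpha}}$ with $a>0$. The Schrödinger equation corresponds to $a=\alpha$ and the wave equation to $a=\alpha/2$. Set
$$n:=\begin{cases}d,&a\ne1,\\ d-1,&a=1,\end{cases}\qquad\qquad n_\lambda:=\begin{cases}n,&\lambda\ge\lambda_0,\\ n-1,&\lambda<\lambda_0.\end{cases}$$
We write $\|\cdot\|_{q,r}$ for the norm of $L^q(\mathbb R;L^r)$. Constants in $\lesssim$ and $\simeq$ may depend on $d,\alpha,\lambda,a,q,r$. The letter $M$ denotes an arbitrarily large exponent.

**Theorem 1.1.** *Let $d\ge2$, $\alpha\in(0,2)$, $\lambda\ge\lambda_*$ and $a>0$. Let $q\in[2,\infty]$, $r\in[2,\infty)$ and $s=\frac d2-\frac dr-\frac aq$. The estimate*
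$$\|e^{-itL^{a/\alpha}}f\|_{q,r}\lesssim\|L^{s/\alpha}f\|_2\tag{1.1}$$
*holds for all $f\in\operatorname{dom}L^{s/\alpha}$ if and only if*
$$\frac2q+\frac{n_\lambda}r\le\frac{n_\lambda}2\qquad\text{and}\qquad\frac1r>-\sigma.\tag{1.2}$$
*If $\sigma\ge0$, then (1.1) also holds for $r=\infty$, provided $2<q<\infty$ and $2/q<n_\lambda/2$.*

The jump at $\lambda_0$ has nonlinear consequences. For $\lambda>\lambda_*$ the form domain $\mathcal H$ of $L$ is the closure of $C_c^\infty(\mathbb R^d_+)$ in $H^{\alpha/2}(\mathbb R^d)$, so it does not depend on $\lambda$.

**Corollary 1.2.** *Let $d=2$, $\alpha\in(1,2)$ and $\lambda>\lambda_*$. Consider $i\partial_tu=Lu+|u|^2u$ with $u(0)=f\in\mathcal H$.*

(a) *If $\lambda\ge\lambda_0$ or $\alpha>4/3$, there is a unique global solution in $C(\mathbb R;\mathcal H)\cap L^2_{\rm loc}(\mathbb R;L^\infty)$, and it depends smoothly on $f$.*

(b) *If $\lambda<\lambda_0$ and $\alpha<4/3$, then for no $t_0>0$ is there a $C^3$ solution map from a neighborhood of $0\in\mathcal H$ to $C([0,t_0];\mathcal H)$.*

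### 1.2. Comments on Theorem 1.1

(1) On $\mathbb R^d$, the free estimates hold exactly for $2/q+n/r\le n/2$, by [KT98] and Knapp's example. For $\lambda<\lambda_0$ we obtain the range of $\mathbb R^{d-1}$ instead. For example, the half-wave flow of the regional operator in a half-plane ($d=2$, $\alpha=a=1$) satisfies no estimate (1.1) with $q<\infty$. This is a nonlocal effect. For $\alpha=2$ the flow factorizes, and the one-dimensional dispersive bound in [KoT14] gives the Euclidean range for every $\lambda\ge-1/4$. We do not treat the borderline cases with $r=\infty$.

(2) For Hardy potentials with a point singularity, Strichartz estimates were proved by Burq, Planchon, Stalker and Tahvildar-Zadeh [BPST03] in the local case. Fractional cases are due to Mizutani and Yao [MY21] and to Xiong, Yao and Zhang [XYZ26]. Qian and Song [QS26] treat powers of local operators with partial inverse-square potentials. We know of no earlier Strichartz estimates for $L_\lambda$ with $\alpha<2$ and $d\ge2$, even for $\lambda=0$ or $\lambda=\lambda_0$.

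(3) Scaling suggests that $\mu x_d^{-\alpha}$ is a critical perturbation, harmless for small $|\mu|$. However, a wave moving almost parallel to the boundary has a normal kinetic energy of order *two*. For such a wave the potential is slowly decaying, and its sign decides between repulsion and trapping. The trapped waves resemble Ursell's edge waves [Urs52] and the gallery modes of convex domains, whose role in Strichartz estimates is studied in [Iva10]. For slowly decaying repulsive potentials on the whole space, see [Miz20, Tai24].

(4) Apart from standard harmonic and semiclassical analysis, we use two outside results: heat kernel bounds on the half-*line* [CKSV20, JM25] and, for $\lambda=\lambda_0$, Kwaśnicki's eigenfunctions [Kwa11, KMR13]. The heat kernel bound for $\lambda<0$ and $d\ge2$ conjectured in [FM23, BM23] is not needed. The fiber decomposition below was used for $\mu=0$ by Frank and Geisinger [FG16]. The translation argument in Lemma 3.1 is in the spirit of [Sav98]. The idea of combining short-time parametrices with local smoothing goes back to [ST02]; see also [BGT04].

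### 1.3. Layout of the proofs of Theorem 1.1 and Corollary 1.2

#### 1.3.1. Surface waves

Let $D=-i\,d/dx$, $V(x)=\mu x^{-\alpha}$ and $A=k^2+D^2$. The Fourier transform in $x'$ turns $L$ into the direct integral of the Friedrichs extensions
$$h_k=A^{\alpha/2}+V\quad\text{in }L^2(\mathbb R_+),\qquad k=|\xi'|.$$
By dilation, $h_k$ is unitarily equivalent to $k^\alpha h$, where $h:=h_1$. If $\mu\ge0$, then $h\ge1$.

**Theorem 1.3 (Surface waves).** *If $\lambda_*\le\lambda<\lambda_0$, the spectrum of $h$ below $1$ consists of infinitely many eigenvalues $0<E_1\le E_2\le\dots$, which converge to $1$.*

If $h\phi_j=E_j\phi_j$, then
$$u(t,x)=\int_{\mathbb R^{d-1}}e^{i(x'\cdot\xi'-tE_j^{a/\alpha}k^a)}\,k^{1/2}\phi_j(kx_d)\,g(\xi')\,d\xi'\tag{1.3}$$
is a solution that disperses only along the boundary.

#### 1.3.2. Estimates at unit frequency

We say that $f$ has *unit frequency* if $f=\mathbf 1_{[1,2)}(L^{1/\alpha})f$. Since $\inf\operatorname{spec}h>0$, the tangential frequency $k$ of such a function is bounded. Most of the paper is devoted to the next result.

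**Theorem 1.4.** *Under condition (1.2), $\|e^{-itL^{a/\alpha}}f\|_{q,r}\lesssim\|f\|_2$ for all $f$ of unit frequency.*

A wave with asymptotic normal momentum $p$ is only slightly deflected where $x_d^{-\alpha}\ll p^2$. In this *far region* we reduce the nonlocal eigenvalue equation to an ordinary differential equation. In the remaining *glancing region* we use semiclassical analysis at each height $x_d\simeq R$. For $\mu<0$, glancing waves return to the boundary indefinitely. We obtain their tangential decay for all times from the dilation symmetry and a count of wave packets, without following the reflections.

#### 1.3.3. Summation over frequencies

Let $\Lambda_i$, $i\in\mathbb Z$, be the usual Littlewood–Paley operators on $\mathbb R^d$. Let $\Delta_j=e^{-2^{-j\alpha}L}-e^{-2^{1-j\alpha}L}$.

**Proposition 1.5.** *Let $2\le r<\infty$.*

(a) *If $1/r>-\sigma$, then $\|\Lambda_i\Delta_j\|_{r\to r}\lesssim2^{-\delta|i-j|}$ for some $\delta>0$.*

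(b) *If $1/r\le-\sigma$, then $e^{-L}$ does not map $L^2$ into $L^r$.*

(c) *If $\sigma\ge0$, then $e^{-L}$ is bounded from $L^r$ to $L^\infty_{x_d}L^r_{x'}$.*

### 1.4. Proofs of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* **Sufficiency.** Let $f_j=\mathbf 1_{[2^j,2^{j+1})}(L^{1/\alpha})f$, and let $\tilde u_j$ be the evolution of $\Delta_j^{-1}f_j$. Theorem 1.4 and scaling give $\|\tilde u_j\|_{q,r}\lesssim2^{js}\|f_j\|_2$. The evolution of $f$ is $u=\sum_j\Delta_j\tilde u_j$. Since $q,r\ge2$, the Littlewood–Paley inequality and Proposition 1.5(a) yield
$$\|u\|_{q,r}^2\lesssim\sum_i\|\Lambda_iu\|_{q,r}^2\lesssim\sum_i\Big(\sum_j2^{-\delta|i-j|}2^{js}\|f_j\|_2\Big)^2\lesssim\|L^{s/\alpha}f\|_2^2 .$$

For the assertion about $r=\infty$, apply Theorem 1.4 with a large finite $r$, then Proposition 1.5(c) and Bernstein's inequality in $x'$. After scaling, this gives $\|\Delta_j\tilde u_j\|_{q,\infty}\lesssim2^{j(d/2-a/q)}\|f_j\|_2$ for an open interval of $q$. Real interpolation gives (1.1) in $L_t^{q,2}L_x^\infty\subset L^q_tL^\infty_x$.

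**Necessity.** Translate $L\oplus0$, acting in $L^2(\mathbb R^d)$, so that the boundary recedes to $x_d=-\infty$. The translates converge to $(-\Delta)^{\alpha/2}$ on the core $C_c^\infty(\mathbb R^d)$, hence in the strong resolvent sense. By Fatou's lemma, (1.1) with a smooth spectral cutoff implies the corresponding estimate on $\mathbb R^d$. Thus $2/q+n/r\le n/2$.

Let $\mu<0$. Choose $\zeta\in C_c^\infty(\mathbb R_+)$ such that the continuous function $m(k)=\int\zeta(x)k^{1/2}\phi_1(kx)\,dx$ satisfies $m(1)\ne0$. Integrate (1.3), with $j=1$, against $\zeta(x_d)$. Then (1.1) implies the free estimate on $\mathbb R^{d-1}$ for frequencies near the unit sphere. Thus $2/q+(n-1)/r\le(n-1)/2$.

Finally, suppose that (1.1) holds with $r>2$. Integrating against a Schwartz function of $t$ shows that $\mathbf 1_{[1,2)}(L^{1/\alpha})$ is bounded from $L^2$ to $L^r$. By scaling and summation, so is $e^{-L}$. Proposition 1.5(b) gives $1/r>-\sigma$. For $r=2$ this condition is automatic. ∎

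*Proof of Corollary 1.2.* (a) The assumptions allow us to choose $q>4/n_\lambda\ge2$ with $0<1-\alpha/q<\alpha/2$. Theorem 1.1 gives $\|e^{-itL}f\|_{q,\infty}\lesssim\|f\|_{\mathcal H}$. The double-integral form of the $H^{\alpha/2}$ norm gives
$$\|u_1\bar u_2u_3\|_{\mathcal H}\lesssim\sum_i\|u_i\|_{\mathcal H}\prod_{j\ne i}\|u_j\|_\infty .$$
Hence the Duhamel term is a trilinear map on $C([0,t_0];\mathcal H)\cap L^q([0,t_0];L^\infty)$ of norm $O(t_0^{1-2/q})$. As on $\mathbb R^d$ [HS15], contraction gives a local solution that depends smoothly on $f$, with $t_0$ determined by $\|f\|_{\mathcal H}$. Uniqueness follows from Gronwall's inequality in $L^2$. The nonlinearity lies in $L^1_t\mathcal H$, so mass and energy are conserved. They control $\|u(t)\|_{\mathcal H}$, so the solution is global.

(b) Suppose such a map exists, and put $v=e^{-itL}f$. By Duhamel's formula, its third derivative at $0$ is a multiple of $\int_0^te^{-i(t-t')L}|v|^2v\,dt'$. Pairing the value at $t_0$ with $v(t_0)$ gives
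$$\int_0^{t_0}\|v(t)\|_4^4\,dt\lesssim\|f\|_{\mathcal H^*}\|f\|_{\mathcal H}^3 .$$
Take $v$ as in (1.3), with $j=1$, $g=|I|^{-1/2}\mathbf 1_I$ and $I=[N,N+cN^{1-\alpha/2}]$, where $c$ is small and $N\to\infty$. The right side is comparable to $N^\alpha$.

The integral of $v$ against $N^{1/2}\zeta(Nx_2)$ has modulus $\gtrsim|I|^{1/2}$ when $0\le t\le t_0$ and $|x_1-\alpha E_1N^{\alpha-1}t|\le c/|I|$. By Hölder's inequality, the left side is $\gtrsim N|I|\simeq N^{2-\alpha/2}$. Hence $\alpha\ge4/3$. ∎

### Organization

Section 2 proves Theorem 1.3 and Proposition 1.5. Section 3 develops the eigenfunction expansion and auxiliary estimates. Section 4 reduces Theorem 1.4 to bounds in the far and glancing regions, which are proved in Sections 5 and 6.

## 2. Consequences of the heat kernel bounds on the half-line

For all $\lambda\ge\lambda_*$ and $x,y>0$,
$$e^{-h_0}(x,y)\simeq(1\wedge x)^\sigma(1\wedge y)^\sigma\langle x-y\rangle^{-1-\alpha}.\tag{2.1}$$
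For $\lambda\ge0$ this is proved in [CKSV20]; see [BM23, Theorem 2.1]. For $\lambda_*\le\lambda<\lambda_0$ it is [JM25, Theorem 1.1]. The perturbation series used there gives the Friedrichs semigroup, by monotone convergence for truncated potentials.

The difference $h_k-h_0$ is the compression to $\mathbb R_+$ of
$$W_k=c_\alpha\int_0^\infty(1-e^{-tk^2})\,e^{-tD^2}\,t^{-1-\alpha/2}\,dt .$$
This is convolution with a symmetric decreasing function of integral $k^\alpha$. In particular, $e^{-h_k}$ is norm continuous in $k\ge0$. The operator $e^{-L}$ preserves positivity and commutes with tangential translations. Its kernel, integrated in $x'$, is therefore $e^{-h_0}(x_d,y_d)$. It follows that
$$|e^{-th_k}(x,y)|\le e^{-th_0}(x,y),\qquad\|e^{-L}g(\cdot,x_d)\|_{L^r_{x'}}\le\int_0^\infty e^{-h_0}(x_d,y)\|g(\cdot,y)\|_{L^r_{x'}}\,dy.\tag{2.2}$$

Set
$$w(x)=(1+|x|)^{-(1+\alpha)/2},\qquad\|\Psi\|_*=\|w\Psi\|_{L^2}.$$
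Since $2\sigma>-1$, the operators $we^{-h_k}$ are Hilbert–Schmidt, uniformly in $k$.

We also use the IMS localization formula. Let $\zeta_\ell^2+\tilde\zeta_\ell^2=1$ be smooth cutoffs at scale $\ell$, with $\zeta_\ell=0$ for $x_d\le\ell$ and $\zeta_\ell=1$ for $x_d\ge2\ell$. Writing $L[g]$ for the quadratic form, we have
$$L[\zeta_\ell g]+L[\tilde\zeta_\ell g]\le L[g]+C\ell^{-\alpha}\|g\|_2^2.\tag{2.3}$$
The same holds for $h$, whose jump kernel is dominated by that of $|D|^\alpha$.

*Proof of Theorem 1.3.* Suppose that $(g_j)$ is an infinite orthonormal sequence in the range of $\mathbf 1_{[0,1-\delta]}(h)$. Compactness of $we^{-h}$ gives $g_j\to0$ in $L^2(0,2\ell)$. By (2.3), $\liminf h[g_j]\ge1-C\ell^{-\alpha}$, which is impossible for large $\ell$. So the spectrum below $1$ is discrete. Zero is not an eigenvalue, because $h_0\ge0$ and $W_1$ has a strictly positive symbol.

Let $g$ range over the unit sphere of a finite-dimensional subspace of $C_c^\infty(1,2)$, and let $g_\ell=\ell^{-1/2}g(\cdot/\ell)$. Then $h[g_\ell]-1\le C\ell^{-2}-|\mu|(2\ell)^{-\alpha}<0$ for large $\ell$. The min–max principle gives infinitely many eigenvalues. ∎

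*Proof of Proposition 1.5.* Part (c) is immediate from (2.1) and (2.2).

(a) The same bounds show that $\Delta_0$ is bounded on $L^{r_1}$ for some $r_1>r$. By scaling and interpolation, it suffices to treat $j=0$ and $r=2$. Let $\|g\|_2=1$ and $\ell=2^{-i/2}$.

For $i\ge0$ put $v=\Delta_0g$. Then $\|(1-\zeta_\ell)v\|_2\lesssim\ell^{1/2+\sigma}$ by (2.2), and $\|\zeta_\ell v\|_{\dot H^{\alpha/2}}\lesssim\ell^{-\alpha/2}$ by (2.3). Thus $\|\Lambda_iv\|_2\lesssim\ell^{1/2+\sigma}+(2^i\ell)^{-\alpha/2}$.

For $i<0$ we estimate the adjoint and put $v=\Lambda_ig$. Bernstein's inequality gives $\|\mathbf 1_{0<x_d<2\ell}\,v\|_2^2\lesssim2^i\ell$. Moreover, $\|\Delta_0\zeta_\ell v\|_2^2\lesssim L[\zeta_\ell v]\lesssim\ell^{-\alpha}$. All these bounds decay exponentially in $|i|$.

(b) Here $-1/2<\sigma<0$. By (2.1) and scaling, $e^{-th_0}x^\sigma\lesssim x^\sigma$. Also $W_k|x|^\sigma\lesssim k^\alpha|x|^\sigma$. Fix a nonzero $0\le\phi\in C_c^\infty(\mathbb R_+)$. Duhamel's formula and (2.2) give $|e^{-h_k}\phi-e^{-h_0}\phi|\lesssim k^\alpha x^\sigma$. Hence $e^{-h_k}\phi\gtrsim x^\sigma$ on $(0,1)$ for small $k$.

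If $g\neq0$ is a Schwartz function on $\mathbb R^{d-1}$ with Fourier support close to the origin, it follows that $\int\bar g\,e^{-L}(g\otimes\phi)\,dx'\gtrsim x_d^\sigma$ on $(0,1)$. This function is not in $L^r$. ∎

## 3. Generalized eigenfunctions and auxiliary estimates

From now on $f$ has unit frequency, $u=e^{-itL^{a/\alpha}}f$, and $(q,r)$ satisfies (1.2). We assume $r>2$, since $r=2$ forces $q=\infty$.

### 3.1. Eigenfunction expansion

Let $\mathcal U:L^2(\mathbb R_+)\to L^2(\Omega,\nu)$ be a unitary map that turns $h$ into multiplication by a function $E(\omega)$. Since $\mathcal Ue^{-h}w$ is Hilbert–Schmidt, there are functions $\psi_\omega$ with $\|\psi_\omega\|_*<\infty$ and $\mathcal Ug(\omega)=\langle\psi_\omega,g\rangle$ for $g\in wL^2$. Put
$$\Psi(x)=\Psi_{\omega,k}(x)=k^{1/2}\psi_\omega(kx),\qquad\rho=E(\omega)^{1/\alpha}k .$$
For almost every $\omega$ and all $k$, the function $\Psi$ belongs to the space $\mathcal E_{k,\rho}$ of distributional solutions of
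$$(A^{\alpha/2}+V-\rho^\alpha)\Psi=0\ \text{ on }\mathbb R_+,\qquad\Psi=0\ \text{ on }\mathbb R_-,\qquad\|\Psi\|_*<\infty.\tag{3.1}$$
For each fixed $k$, Parseval's identity and the Hilbert–Schmidt bound give
$$\int F(\rho^\alpha)|\langle\Psi,g\rangle|^2d\nu=\langle g,F(h_k)g\rangle,\qquad\int_{\rho\le C}\|\Psi\|_*^2\,d\nu\lesssim_C1.\tag{3.2}$$
Furthermore,
$$u(t,x)=\iint e^{i(x'\cdot\xi'-t\rho^a)}c(\omega,\xi')\Psi_{\omega,k}(x_d)\,d\xi'\,d\nu(\omega),\qquad\|c\|_2\simeq\|f\|_2,\tag{3.3}$$
where $1\le\rho<2$ on the support of $c$. By density we may assume that $E$ is bounded there.

When $\rho>k$, let $p=(\rho^2-k^2)^{1/2}$. For dyadic $\theta\le1$, let $f^\theta$ and $u^\theta$ be the parts of $f$ and $u$ on which $\theta\le p<2\theta$.

We use elliptic estimates for (3.1) in the following standard way. Suppose a symbol $e(x,\eta)$ is supported in $x\ge1/2$, and the symbol of (3.1) is smooth and elliptic on its support. The parametrix construction gives a symbol $b$ with the same support such that $(A^{\alpha/2}+V-\rho^\alpha)\operatorname{Op}(b)-\operatorname{Op}(e)$ is residual. We use the left quantization, so $\operatorname{Op}(b)g$ is an admissible test function in (3.1). Hence $\operatorname{Op}(e)^*\Psi$ is a residual operator applied to $\Psi$.

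The singularity at $k=\eta=0$ is harmless if $k^2+\eta^2\gtrsim1$ on $\operatorname{supp}e$. Indeed, a frequency cutoff near the singularity, composed with $\operatorname{Op}(b)$, is residual, and $A^{\alpha/2}$ maps Schwartz functions to $O(\langle x\rangle^{-1-\alpha})$. In particular, ellipticity for large $|\eta|$ gives, for bounded $k$ and $\rho$,
$$\|\Psi\|_{H^1(1,R)}\lesssim_R\|\Psi\|_*.\tag{3.4}$$

### 3.2. Local smoothing

**Lemma 3.1.** *If $\mu>0$, then $h$ has purely absolutely continuous spectrum, and*
$$\|w(x_d)u\|_{2,2}^2\lesssim\sum_\theta\theta\|f^\theta\|_2^2 .$$

*Proof.* Fix $k\le2$ and $0<\epsilon\le4$. Let $H=h_k-k^\alpha$, and let $\mathcal X$ be the range of $\mathbf 1_{[0,\epsilon]}(H)$. The kinetic symbol of $H$ is $\gtrsim\eta^2\wedge|\eta|^\alpha$.

Right translations preserve the form domain and the kinetic energy. For $g\in\mathcal X$, $0<y\le1$ and $g_y=g(\cdot-y)-g$, expanding $H[g+g_y]$ gives
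$$H[g_y]+\int\big(V(x)-V(x+y)\big)|g(x)|^2dx=-2\operatorname{Re}\langle g_y,Hg\rangle.\tag{3.5}$$
Both terms on the left are nonnegative.

Suppose that $\|g\|_{H^\gamma(\mathbb R)}\lesssim\|g\|_2$ on $\mathcal X$ for some $\gamma\in[0,1/2]$, as is true for $\gamma=0$. Since $Hg\in\mathcal X$, the right side of (3.5) is $O(y^{2\gamma}\epsilon\|g\|_2^2)$. The left side controls $\int_{|\eta|\simeq1/y}|\eta|^\alpha|\hat g|^2$. Summing over dyadic $y$ gives
$$\int_{|\eta|>1}|\eta|^{2\gamma+\alpha/2}|\hat g|^2d\eta\lesssim\epsilon\|g\|_2^2 .$$
This improves $\gamma$ by $\alpha/4$, and we iterate until the exponent reaches $1$. Since also $\int_{|\eta|<1}\eta^2|\hat g|^2\lesssim\epsilon\|g\|_2^2$, we obtain
$$\||D|^{1/2}g\|_2^2\lesssim\epsilon^{1/2}\|g\|_2^2,\qquad g\in\mathcal X.\tag{3.6}$$

Now let $g=\mathbf 1_J(H)g$ for an interval $J\subset[0,\epsilon]$, and let $z\in J$. The right side of (3.5) equals
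$$z\|g_y\|_2^2-2\operatorname{Re}\langle g_y,(H-z)g\rangle .$$
The first term is $o(y)$, because $g\in H^{1/2}$. The second is $O(y\epsilon^{1/2}|J|\,\|g\|_2^2)$ by (3.6). Divide by $y$, let $y\to0$, and use Fatou's lemma. Since $-V'\ge\alpha\mu w^2$, we find
$$\|w\mathbf 1_J(H)\|^2\lesssim\epsilon^{1/2}|J| .$$
As $k$ can be arbitrarily small, this gives absolute continuity on the whole spectrum of $h$. On the spectral support of $f^\theta$ we have $H\simeq\theta^2$ and $h_k\simeq1$. Kato's criterion [RS78, Theorem XIII.25] therefore gives $\|wu^\theta\|_{2,2}^2\lesssim\theta\|f^\theta\|_2^2$. The functions $wu^\theta$ have disjoint Fourier supports in $(t,x')$, so they are orthogonal. ∎

### 3.3. Estimates for remainders

Let $\mathcal R=(\mathcal R_{k,\rho})$ be a measurable family of linear maps from $\mathcal E_{k,\rho}$ to functions of $x_d$. We write $\mathcal Ru$ for (3.3) with $\Psi$ replaced by $\mathcal R\Psi$. No regularity in $k$ or $\rho$ is required.

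**Lemma 3.2.** *Let $\mu\ne0$.*

(a) *If $\|\mathcal R\Psi\|_2\le\|\Psi\|_*$, then $\|\mathcal Ru\|_{L^2_{x_d}L^q_tL^r_{x'}}\lesssim\|f\|_2$. If $\mu>0$, then also $\|\mathcal Ru\|_{2,2}\le\|wu\|_{2,2}$.*

(b) *If $\|\mathcal R\Psi\|_{H^1(1,\infty)}\le\|\Psi\|_*$, then $\|\mathbf 1_{x_d>1}\mathcal Ru\|_{q,r}\lesssim\|f\|_2$.*

*Proof.* (a) Let $\mu>0$. By absolute continuity we may take $\Omega\subset\mathbb R\times\mathbb N$, with Lebesgue times counting measure. The Fourier transform of $u$ in $(t,x')$ then takes values in the spaces $\mathcal E_{k,\rho}$, and that of $\mathcal Ru$ is its image under $\mathcal R$. Plancherel's theorem gives the second assertion. The first follows from Lemma 3.1 and Bernstein's inequality in $(t,x')$.

Let $\mu<0$. For fixed $\omega$ we have $k\simeq k_\omega:=E(\omega)^{-1/\alpha}\lesssim1$. Apply the free Strichartz estimate on $\mathbb R^{d-1}$ for each $\omega$ and $x_d$. By Minkowski's inequality, the norm in question is at most a constant times
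$$\int k_\omega^{(d-1)(\frac12-\frac1r)}\,\|\Psi_{\omega,k_\omega}\|_*\,\|c(\omega,\cdot)\|_2\,d\nu(\omega).$$
On each dyadic range of $k_\omega$, use the Cauchy–Schwarz inequality and (3.2). The resulting series converges because $r>2$.

(b) Apply (a) to $\mathcal R$ and $\partial_{x_d}\mathcal R$. Then use Minkowski's inequality and $H^1(1,\infty)\subset L^r$. ∎

### 3.4. An oscillatory integral

**Lemma 3.3.** *Let $0<\theta\le1$ and $P=\xi_d/\theta$. Let $b(\xi',P)$ be supported where $|P|\lesssim1$ and $|\xi|\simeq1$. Let $g(\xi',P)$ be real and defined on a fixed neighborhood of this support. Assume that $b$ and $g$ are bounded in $C^\infty$. Then, uniformly in $z\in\mathbb R^d$, $t\ne0$ and $\kappa\in\mathbb R$,*
$$\Big|\int e^{i(z\cdot\xi-t|\xi|^a+\kappa g)}\,b\,d\xi\Big|\lesssim\langle\kappa\rangle^{d+1}|t|^{-n/2}.$$
*The factor $\langle\kappa\rangle^{d+1}$ can be omitted if $|\kappa|\lesssim\theta^2|t|$ and $|\kappa\,\partial_\xi^2g|\le\delta_0|t|$. Here $\delta_0>0$ depends only on $a$, $d$ and the annulus $|\xi|\simeq1$.*

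*Proof.* The inverse Fourier transform of $e^{i\kappa g}b$ has $L^1$ norm $O(\langle\kappa\rangle^{d+1})$, since this norm is invariant under dilations of $\xi_d$. The free dispersive estimate gives the first claim.

For the second claim we may therefore assume $\theta^2|t|\ge1$. Let $\Phi$ be the phase. Then $|\partial_\xi^\gamma b|\lesssim|t|^{|\gamma|/2}$, and $|\partial_\xi^\gamma\Phi|\lesssim|t|^{|\gamma|/2}$ for $|\gamma|\ge2$. Integration by parts with $(|t|+|\nabla\Phi|^2)^{-1}(|t|-i\nabla\Phi\cdot\nabla)$ bounds the integral by a constant times
$$\int_{\operatorname{supp}b}\langle|t|^{-1/2}\nabla\Phi\rangle^{-d-1}d\xi .$$
The Hessian of $|\xi|^a$ has rank $n$. Cover the support by boundedly many small boxes. If $\delta_0$ is small, then on each box, after a rotation, $n$ components of $\nabla\Phi/t$ and the remaining $d-n$ coordinates form a bi-Lipschitz map. Changing variables gives $O(|t|^{-n/2})$. ∎

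We use [KT98, Theorem 1.2] in the following form. If $\|U(t)\|_{2\to2}\lesssim1$ and $\|U(t)U(t')^*\|_{1\to\infty}\lesssim\epsilon\langle t-t'\rangle^{-m/2}$, then
$$\|U(t)g\|_{q,r}\lesssim\epsilon^{\frac12-\frac1r}\|g\|_2\qquad\text{for } q\ge2,\quad 2\le r<\infty,\quad\tfrac2q+\tfrac mr\le\tfrac m2.\tag{3.7}$$
The dependence on $\epsilon$ comes from rescaling the spatial measure. For $m=0$ the statement follows by interpolation.

## 4. Proof of the estimate at unit frequency (Theorem 1.4)

Write $u=e^{-L}\tilde u$, where $\tilde u$ also has unit frequency. For $x_d<1$, the bounds (2.1) and (2.2) give
$$\|u(t,\cdot,x_d)\|_{L^r_{x'}}\lesssim x_d^\sigma\Big(\|\mathbf 1_{y_d<1}\tilde u(t)\|_{L^2_{y_d}L^r_{y'}}+\|\mathbf 1_{y_d>1}\tilde u(t)\|_r\Big).$$
Since $x_d^\sigma\in L^r(0,1)$, it suffices to prove, for all data of unit frequency, that
$$\|\mathbf 1_{x_d<1}u\|_{L^2_{x_d}L^q_tL^r_{x'}}+\|\mathbf 1_{x_d>1}u\|_{q,r}\lesssim\|f\|_2.\tag{4.1}$$

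**Case 1: $\mu=0$.** Apply [Kwa11, Theorems 1.1 and 1.3], with completeness from [KMR13], to the complete Bernstein function $b(z)=(1+z)^{\alpha/2}-1$. We may take $\Omega=\mathbb R_+$, $d\nu=\frac2\pi d\omega$, $E=(1+\omega^2)^{\alpha/2}$ and
$$\psi_\omega(x)=\sin(\omega x+\gamma_\omega)-G_\omega(x).$$
Here $\gamma_\omega\in[0,\pi/2)$, the function $G_\omega$ is bounded and completely monotone, and
$$\int_0^\infty e^{-zx}\psi_\omega(x)\,dx=\frac\omega{\omega^2+z^2}\exp\Big(\frac1\pi\int_0^\infty\frac z{z^2+y^2}\log\frac{b'(\omega^2)(\omega^2-y^2)}{b(\omega^2)-b(y^2)}\,dy\Big).$$
Letting $z\to\infty$ and $z\to0$ yields
$$G_\omega(0+)=\sin\gamma_\omega,\qquad0\le\omega\int_0^\infty G_\omega=\cos\gamma_\omega-\Big(\frac{\omega^2b'(\omega^2)}{b(\omega^2)}\Big)^{1/2}.$$
The square root is $1-O(\omega^2)$. Hence $\gamma_\omega\lesssim\omega\wedge1$ and $\|G_\omega\|_2^2\lesssim\omega^2\wedge\omega^{-1}$. Convexity gives $x|G_\omega'(x)|\le2G_\omega(x/2)$. Since $k\simeq\langle\omega\rangle^{-1}$, we conclude that
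$$\|\Psi\|^2_{L^2(0,1)}+\|k^{1/2}G_\omega(k\,\cdot)\|^2_{H^1(1,\infty)}\lesssim\omega^2\wedge\omega^{-1}\lesssim\partial_\omega(\rho^a).$$
As in Lemma 3.2, Plancherel's theorem and Bernstein's inequality now bound the first term of (4.1) and the contribution of $G_\omega$ to the second. After the substitution $\xi_d=\pm\omega k$, the sine contributes two free waves on $\mathbb R^d$ whose data have norm $O(\|f\|_2)$. This proves (4.1).

**Case 2: $\mu\ne0$.** The first term of (4.1) is covered by Lemma 3.2(a). Choose $\zeta\in C_c^\infty(1/2,2)$ such that the functions $\zeta_R=\zeta(x_d/R)$, $R\in2^{\mathbb Z}$, sum to one. Let $\zeta_{\ge R}=\sum_{R'\ge R}\zeta_{R'}$.

We fix a large constant $K$ and then a large dyadic number $R_0$. Let $R_\theta$ be the smallest dyadic $R\ge R_0$ with $\theta^2R^\alpha\ge K$. Put $u_R=u-\sum_{\theta:R_\theta\le R}u^\theta$. Then
$$u=(1-\zeta_{\ge R_0})u+\sum_\theta\zeta_{\ge R_\theta}u^\theta+\sum_{R\ge R_0}\zeta_Ru_R .$$
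On $x_d>1$, the first term is controlled by (3.4) and Lemma 3.2(b). The following two propositions complete the proof. ∎

**Proposition 4.1 (Far region).** $\big\|\sum_\theta\zeta_{\ge R_\theta}u^\theta\big\|_{q,r}\lesssim\|f\|_2$.

**Proposition 4.2 (Glancing region).** $\big\|\sum_{R\ge R_0}\zeta_Ru_R\big\|_{q,r}\lesssim\|f\|_2$.

## 5. Proof of the estimate in the far region (Proposition 4.1)

### 5.1. Asymptotics of generalized eigenfunctions

Let $\Psi\in\mathcal E_{k,\rho}$, with $1\le\rho\le2$ and $\theta\le p<2\theta$. For $x\ge R_\theta/2$ define
$$\rho_x=(\rho^\alpha-V(x))^{1/\alpha},\qquad p_x=(\rho_x^2-k^2)^{1/2},\qquad S(x)=\int_{R_\theta}^xp_y\,dy .$$
For large $K$ we have
$$p_x\simeq\theta\gtrsim x^{-\alpha/2},\qquad|p_x'/p_x|\lesssim R_\theta^\alpha x^{-1-\alpha}.\tag{5.1}$$
Fix $\beta\in C_c^\infty(\mathbb R_+)$ equal to one on $[1/2,5]$, and put $\varphi=\beta(A)\Psi$.

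**Lemma 5.1.** $\|\Psi-\varphi\|_{H^1(1,\infty)}\lesssim\|\Psi\|_*$.

*Proof.* Let $\zeta_0$ be a fixed smooth function equal to one near $+\infty$. We take its support in $[1,\infty)$ and so far to the right that $(\rho^\alpha-V)^{2/\alpha}\in[3/4,9/2]$ there. By (3.4), it suffices to bound $(1-\beta(A))\zeta_0\Psi$ in $H^1(\mathbb R)$.

We use the parametrix from Section 3.1 in the symbol classes $|\partial_x^i\partial_\eta^jb|\lesssim\langle x\rangle^{-i}\langle\eta\rangle^{m-j}$, whose residual operators have Schwartz kernels. Let $\epsilon>0$ be small. For $k\ge\epsilon$, the parametrix applies to $e=\zeta_0(x)(1-\beta(k^2+\eta^2))$ and proves the claim.

For $k<\epsilon$, let $\gamma$ and $\tilde\gamma$ be cutoffs to $|\eta|\lesssim\epsilon$, with $\gamma=1$ near zero and $\tilde\gamma\gamma=\gamma$. The parametrix applies to $(1-\gamma)e$. It remains to bound $v=\gamma(D)\Psi$ in $L^2$. With $g=\zeta_0/(\rho^\alpha-V)$, equation (3.1) gives $\zeta_0\Psi=gA^{\alpha/2}\Psi$. Therefore
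$$\big(1-gA^{\alpha/2}\tilde\gamma(D)\big)v=\gamma(D)(1-\zeta_0)\Psi+[\gamma(D),g]A^{\alpha/2}\Psi .$$
All derivatives of $g$ of positive order are $O(\langle x\rangle^{-1-\alpha})$. So the commutator term is bounded pointwise by $C\langle x\rangle^{-1-\alpha}\int\langle x-y\rangle^{-1-\alpha}|\Psi(y)|\,dy$, and the right side has $L^2$ norm $O(\|\Psi\|_*)$.

The convolution kernel of $A^{\alpha/2}\tilde\gamma(D)$ is bounded by
$$C(\epsilon^{-1}+|x|)^{-1-\alpha}\lesssim\epsilon^{\alpha/4}\langle x\rangle^{-1-3\alpha/4}.$$
Convolution with $\langle x\rangle^{-1-3\alpha/4}$ is bounded on both $L^2(\mathbb R)$ and $L^2(w^2dx)$. For small $\epsilon$, the operator on the left is thus inverted by the same Neumann series in both spaces. Since $v\in L^2(w^2dx)$, the claim follows. ∎

**Lemma 5.2.** *There are a linear map $B:\mathcal E_{k,\rho}\to\mathbb C^2$ and a matrix function $\mathbf M(x)$, depending only on $k$ and $\rho$, such that on $(R_\theta/2,\infty)$*
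$$\Psi=\sum_\pm e^{\pm iS}\big(\mathbf M\,B\Psi\big)_\pm+\mathcal R\Psi,$$
*with $\mathbf M(\infty)=I$, $|\mathbf M'(x)|\lesssim R_\theta^\alpha x^{-1-\alpha}$ and $\|\mathcal R\Psi\|_{H^1(R_\theta/2,\infty)}\lesssim\|\Psi\|_*$.*

*Proof.* **Step 1: freezing the coefficient.** Let $G$ range over a bounded subset of $C_c^\infty(\mathbb R)$. Test (3.1) with $y\mapsto\check G(x-y)$, cut off smoothly to $x/2<y<2x$, and expand $V(y)$ to first order at $x$. The discarded part of the test function is $O(x^{-M})$ in the Schwartz topology. We obtain
$$\big[G(D)(A^{\alpha/2}-\rho_x^\alpha)\Psi\big](x)=iV'(x)\,[G'(D)\Psi](x)+O(e(x)),\tag{5.2}$$
where $\rho_x$ is treated as a constant and
$$e(x)=x^{-2-\alpha}\int\langle x-y\rangle^{-M}|\Psi(y)|\,dy+x^{-M}\|\Psi\|_* .$$
Note that $\|x^{1+\alpha/2}e\|_{L^2(1,\infty)}\lesssim\|\Psi\|_*$.

We use the quotient that underlies the factorization in [Kwa11]. Take $G(\eta)=m(k^2+\eta^2)$, where
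$$m(z)=\beta(z)\frac{z-\rho_x^2}{z^{\alpha/2}-\rho_x^\alpha}.$$
The left side of (5.2) becomes $-\varphi''(x)-p_x^2\varphi(x)$. Moreover,
$$G'(D)=2m'(\rho_x^2)D\beta(A)+G_1(D)(A^{\alpha/2}-\rho_x^\alpha)$$
with $G_1$ bounded in $C_c^\infty$. Applying (5.2) to $G_1$ produces a second factor $V'$, so this term contributes $O(e)$. Thus
$$\varphi''+p_x^2\varphi=-2m'(\rho_x^2)V'(x)\varphi'+O(e).$$

**Step 2: variation of constants.** Put $y_\pm=\frac12e^{\mp iS}(\varphi\pm\varphi'/(ip_x))$. Then $\varphi=\sum_\pm e^{\pm iS}y_\pm$, $\varphi'=ip_x\sum_\pm\pm e^{\pm iS}y_\pm$, and
$$y_\pm'=\pm\frac{e^{\mp iS}}{2ip_x}\Big(\varphi''+p_x^2\varphi-\frac{p_x'}{p_x}\varphi'\Big).$$
By (5.1), the vector $\mathbf y=(y_+,y_-)$ solves $\mathbf y'=\mathbf N\mathbf y+\mathbf e$, where $|\mathbf N|\lesssim R_\theta^\alpha x^{-1-\alpha}$ and $\|x\mathbf e\|_2\lesssim\|\Psi\|_*$.

The integral of $|\mathbf N|$ is uniformly bounded. Hence the fundamental matrix $\mathbf M$ normalized at infinity is uniformly bounded, and so is its inverse. With $B\Psi=\mathbf y(\infty)$,
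$$\mathbf y(x)=\mathbf M(x)B\Psi-\mathbf M(x)\int_x^\infty\mathbf M^{-1}\mathbf e .$$
By Hardy's inequality, the last term is $O(\|\Psi\|_*)$ in $H^1$. Lemma 5.1 finishes the proof. ∎

**Lemma 5.3.** *For fixed $k$, the image of the measure $\mathbf 1_{\{1\le\rho<2,\ \rho>k\}}|B\Psi_{\omega,k}|^2d\nu(\omega)$ under $\omega\mapsto p$ is at most $dp/\pi$.*

*Proof.* Choose a real even $g\in C_c^\infty(\mathbb R)$ such that $\hat g(p)=\int e^{ipx}g(x)\,dx$ does not vanish on $[0,2]$. By Lemma 5.2, as $y\to\infty$,
$$\langle g(\cdot-y),\Psi\rangle=\hat g(p)\sum_\pm e^{\pm iS(y)}(B\Psi)_\pm+o(1).$$
The Cesàro mean of its squared modulus therefore tends to $\hat g(p)^2|B\Psi|^2$.

As in Section 1.4, the translates of $h_k\oplus0$ converge to $A^{\alpha/2}$ in the strong resolvent sense. For $0\le F\in C_c(\mathbb R_+)$, formula (3.2) gives
$$\int F(p)\,|\langle g(\cdot-y),\Psi\rangle|^2d\nu\longrightarrow\frac1\pi\int_0^\infty F(p)\hat g(p)^2dp .$$
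Take Cesàro means and apply Fatou's lemma. ∎

### 5.2. Estimates for the main term

We now regard $S$ and $\mathbf M$ as functions of $\xi=(\xi',p)$, so that $\rho=|\xi|$. Fix $\chi\in C_c^\infty(1/2,4)$ equal to one on $[1,2]$. For large $K$, the phase $S$ is defined on the support of $\chi(|\xi|)\chi(\xi_d/\theta)$. For either sign, set
$$U_\theta(t)g=\zeta_{\ge R_\theta}(x_d)\int e^{i(x'\cdot\xi'\pm S(x_d;\xi)-t|\xi|^a)}\chi(|\xi|)\chi(\xi_d/\theta)g(\xi)\,d\xi .$$

**Lemma 5.4.** *For any functions $g_\theta$ and any $y\in[1/2,\infty)$,*
$$\Big\|\sum_\theta U_\theta g_\theta\Big\|_{q,r}^2\lesssim\sum_\theta\|g_\theta\|_2^2,\qquad\Big\|\sum_\theta\mathbf 1_{x_d<yR_\theta}U_\theta g_\theta\Big\|_{q,r}^2\lesssim\log(2+y)\sum_\theta\|g_\theta\|_2^2 .$$

*Proof.* **Step 1: a single $\theta$.** For $x_d,y_d\ge R_\theta/2$ we have $\theta^{-2}|V|\lesssim1/K$. Thus
$$S(x_d)-S(y_d)=(x_d-y_d)\xi_d+\kappa g_0(\xi',P),\qquad\kappa=\theta(x_d-y_d)/K,\quad P=\xi_d/\theta,$$
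where $g_0$ is bounded in $C^\infty$, uniformly in large $K$. For fixed $\xi'$, integration by parts in $P$ bounds the normal kernel of $U_\theta(t)U_\theta(t)^*$ by $C\theta\langle\theta(x_d-y_d)\rangle^{-2}$. So $U_\theta(t)$ is uniformly bounded on $L^2$.

Next consider the kernel of $U_\theta(t)U_\theta(0)^*$. Let $C_0$ be a large constant independent of $K$. If $|x_d-y_d|\ge C_0\theta|t|$, the $P$-derivative of the phase has size $\theta|x_d-y_d|$, and all its derivatives in $(\xi',P)$ are $O(\theta|x_d-y_d|)$. Integration by parts gains any power of $\langle\theta(x_d-y_d)\rangle^{-1}$. The first part of Lemma 3.3 then gives $O(|t|^{-n/2})$.

If $|x_d-y_d|\le C_0\theta|t|$, the second part of Lemma 3.3 gives the same bound, provided $K$ is large. This fixes $K$. The kernel is also bounded, so (3.7) yields $\|U_\theta g\|_{q,r}\lesssim\|g\|_2$.

**Step 2: summation.** The intervals $[R_\theta/2,yR_\theta]$ overlap at most $C\log(2+y)$ times. This proves the second claim.

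For the first, let $\Lambda^\theta$ be a Littlewood–Paley multiplier in $x_d$ equal to one for $\theta/8\le|\eta|\le16\theta$. For $R\ge R_\theta$ we have $R\theta\ge R^{1-\alpha/2}$. Nonstationary phase, applied to each $\zeta_Re^{\pm iS}$, gives
$$\|(1-\Lambda^\theta)\zeta_{\ge R_\theta}e^{\pm iS}\|_{H^1(\mathbb R)}\lesssim\theta^M .$$
Since $\partial_{\xi_d}|\xi|^a\simeq\theta$, Plancherel's theorem and Bernstein's inequality in $(t,x')$ give $\|(1-\Lambda^\theta)U_\theta g\|_{q,r}\lesssim\theta^{M-1/2}\|g\|_2$. These errors are summable. The terms $\Lambda^\theta U_\theta g_\theta$ are summed by the Littlewood–Paley inequality. ∎

*Proof of Proposition 4.1.* Insert Lemma 5.2 into (3.3). The remainders, for all $\theta$ together, form one family to which Lemma 3.2(b) applies.

For fixed $\xi'$, Lemma 5.3 and the Cauchy–Schwarz inequality show that the image of $c\,B\Psi\,d\nu$ under $\omega\mapsto p$ has a density $\mathbf g(\xi',p)$, with $\|\mathbf g\|_2\lesssim\|f\|_2$. The main term is therefore
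$$\sum_\theta\sum_\pm\zeta_{\ge R_\theta}\int_{\theta\le\xi_d<2\theta}e^{i(x'\cdot\xi'\pm S-t|\xi|^a)}\big(\mathbf M(x_d;\xi)\mathbf g(\xi)\big)_\pm\,d\xi .$$
Write
$$\mathbf M(x_d)=I-\int_{1/2}^\infty\mathbf 1_{x_d<yR_\theta}\,R_\theta\mathbf M'(yR_\theta)\,dy .$$
The matrix $R_\theta\mathbf M'(yR_\theta)$ is independent of $x_d$ and is $O(y^{-1-\alpha})$. Absorb it into $\mathbf g$, apply Lemma 5.4, and integrate in $y$. ∎

## 6. Proof of the estimate in the glancing region (Proposition 4.2)

### 6.1. Semiclassical reduction

Fix a dyadic $R\ge R_0$ and put
$$\vartheta=R^{-\alpha/2},\qquad N=\hbar^{-1}=R\vartheta,\qquad T=R/\vartheta,\qquad X=x_d/R,\qquad P=\xi_d/\vartheta .$$
Since $\alpha<2$, the parameter $\hbar$ is a negative power of $R$. Define
$$H_k=\vartheta^{-2}(h_k-k^\alpha),\qquad z=\vartheta^{-2}(\rho^\alpha-k^\alpha).$$
On the spectral support of $u_R$ we have $\rho^2-k^2\le4K\vartheta^2$. Hence $k\simeq1$ and $z\le C$ there.

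For $k\simeq1$ the kernel of $A^{\alpha/2}$ decays exponentially off the diagonal. On functions supported in $X\simeq1$, the operator $H_k$ therefore agrees, up to $O(\hbar^M)$, with the $\hbar$-quantization of
$$Q_k(X,P)=\vartheta^{-2}\big((k^2+\vartheta^2P^2)^{\alpha/2}-k^\alpha\big)+\mu X^{-\alpha}.$$
For $X\simeq1$, all derivatives of $Q_k$ are $O(1+|Q_k|)$, and $Q_k\to\infty$ as $|P|\to\infty$, uniformly in $\vartheta$.

We write $\equiv$ for equality up to an error that is $O(R^{-M}\|\Psi\|_*)$ in $H^M$ for every $M$. By Lemma 3.2(b), such errors contribute $O(R^{-M}\|f\|_2)$. We use three standard constructions; see [DS99, Chapters 7, 8 and 10] or [Zwo12, Chapters 4, 10 and 14]. Their parametrices are supported in $X\simeq1$, so they apply to the self-adjoint operator $H_k$. All symbols and phases are smooth in $k$, uniformly in $R$.

**(S1) Ellipticity.** For $\tilde\zeta\in C_c^\infty(\mathbb R_+)$ there is $C_1$ with the following properties. If $\eta\in C_c^\infty(\mathbb R)$ equals one on $[-C_1,C_1]$, then $(1-\eta(\hbar D_X))\tilde\zeta(X)\Psi\equiv0$. If $z\le-C_1$, then $\tilde\zeta(X)\Psi\equiv0$.

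Moreover, let $\varepsilon=\hbar^{1/2-\delta}$ with $0<\delta<1/2$. Suppose that $e$ is supported in a fixed compact subset of $\mathbb R_+\times\mathbb R$, that $|\partial^\gamma e|\lesssim\varepsilon^{-|\gamma|}$, and that $|Q_k-z|\ge\varepsilon$ on its support. Then $\operatorname{Op}(e)^*\Psi\equiv0$. Here each step of the parametrix gains $\hbar\varepsilon^{-2}=\hbar^{2\delta}$.

**(S2) Functional calculus.** For $F\in C_c^\infty(\mathbb R)$ and $e\in C_c^\infty(\mathbb R_+\times\mathbb R)$, the operator $F(H_k)\operatorname{Op}(e)$ is pseudodifferential up to $O(\hbar^M)$ in norm. Its symbol is supported in $\operatorname{supp}e$ and has principal part $F(Q_k)e$. If $F(Q_k)=1$ near $\operatorname{supp}e$, it equals $\operatorname{Op}(e)+O(\hbar^M)$.

**(S3) Short-time parametrix.** For real $F$ and $|\tau|\le\tau_0$, with $\tau_0$ small, the operator $e^{-i\tau F(H_k)/\hbar}\operatorname{Op}(e)$ has, up to $O(\hbar^M)$ in norm, the kernel
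$$\frac1{2\pi\hbar}\int e^{i(\phi(\tau,X,P)-YP)/\hbar}\,b\,dP,\qquad\phi=XP-\tau F(Q_k(X,P))+\tau^2g.$$
Here $b$ and $g$ are bounded in $C^\infty$, and $b$ is supported in an $O(\tau_0)$-neighborhood of $\operatorname{supp}e$.

Choose $\zeta_1,\zeta_2\in C_c^\infty(\mathbb R_+)$, with $\zeta_1=1$ near $\operatorname{supp}\zeta$ and $\zeta_2=1$ near $\operatorname{supp}\zeta_1$. Choose a real $\eta$ as in (S1) for these cutoffs, and put
$$\Pi=\zeta_1(X)\,\eta(\hbar D_X)\,\zeta_2(X).$$
Let $\chi\in C_c^\infty(\mathbb R)$ be real and equal to one near $[-C_1,C]$ and near $Q_k(\operatorname{supp}\zeta_2\times\operatorname{supp}\eta)$. Let $\chi_0\in C_c^\infty(\mathbb R_+)$ be real and equal to one on the relevant range of $k$. Define
$$U(t)=\Pi\,\chi(H_k)\,\chi_0(k)\,e^{-itL^{a/\alpha}} .$$
Finally, choose a real $F_k\in C_c^\infty(\mathbb R)$ such that
$$k^a+\vartheta^2F_k(z)=(k^\alpha+\vartheta^2z)^{a/\alpha}\quad\text{near }\operatorname{supp}\chi .$$
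The functions $F_k$ can be taken uniformly bounded in $C_c^\infty$ and smooth in $k$.

By (S1) and (S2), the eigenfunctions occurring in $u_R$ satisfy
$$\zeta_R\Psi\equiv\zeta_R\,\chi(z)\Pi\Psi,\qquad\zeta_R\Psi\equiv\Pi\chi(H_k)\zeta_R\Psi.\tag{6.1}$$
For the second relation, use $\zeta_R\Psi\equiv\Pi\zeta_R\Psi$ and $\chi(H_k)\Pi=\Pi+O(\hbar^M)$.

Up to a constant factor, the kernel of $U(t)U(0)^*$ is
$$\mathcal K_t(x,y)=\iint e^{i((x'-y')\cdot\xi'-t\rho^a)}\chi(z)^2\chi_0(k)^2\,(\Pi\Psi)(x_d)\overline{(\Pi\Psi)(y_d)}\,d\xi'\,d\nu.\tag{6.2}$$
Since $\|\Pi\|^2_{L^2_{x_d}\to L^\infty_{x_d}}\lesssim\vartheta$, Parseval's identity gives
$$|\mathcal K_t|\lesssim\vartheta\qquad\text{for all }t.\tag{6.3}$$

**Lemma 6.1.** *If $\tau_0$ is small and $R_0$ is large, then $|\mathcal K_t|\lesssim|t|^{-n/2}$ for $|t|\le\tau_0T$.*

*Proof.* With $\tau=t/T$, the fiber of $U(t)U(0)^*$ is
$$\chi_0(k)^2e^{-itk^a}\,\Pi e^{-i\tau F_k(H_k)/\hbar}\chi(H_k)^2\Pi^* .$$
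Apply (S2) and (S3). The frequency cutoffs on both sides turn errors in norm into pointwise errors $O(\hbar^M)$. These are acceptable because $T$ is a power of $N$. Since $N\tau=t\vartheta^2$, the main term is an integral as in Lemma 3.3, with $\theta=\vartheta$ and phase
$$(x-y)\cdot\xi-t\big(|\xi|^\alpha+\vartheta^2\mu X^{-\alpha}\big)^{a/\alpha}+\tau t\vartheta^2g .$$
Take $\kappa=t\vartheta^2$. The $\xi$-Hessian of this phase differs from that of $-t|\xi|^a$ by $O((\vartheta^2+\tau_0)|t|)$. So the second part of Lemma 3.3 applies. ∎

This fixes $\tau_0$. We may still enlarge $R_0$.

### 6.2. The case $\mu>0$

Let $v=\zeta_Ru_R$ and $\mathcal P=k^a+\vartheta^2F_k(H_k)$. Here $0\le z\le C$. By (3.1), $(H_k-z)\zeta_R\Psi$ is the commutator $[\operatorname{Op}(Q_k),\zeta_R]\Psi$ restricted to $\mathbb R_+$. The symbolic calculus and (S1) give
$$\|(H_k-z)\zeta_R\Psi\|_2\lesssim\hbar\|\zeta_2(X)\Psi\|_2+R^{-M}\|\Psi\|_*\lesssim\hbar R^{(1+\alpha)/2}\|\Psi\|_* .$$
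Since $F_k$ is Lipschitz, the same bound holds for $(F_k(H_k)-F_k(z))\zeta_R\Psi$. Now $\vartheta^2\hbar=1/T$, so Lemma 3.2(a) yields
$$\|v\|_{2,2}+T\|(i\partial_t-\mathcal P)v\|_{2,2}\lesssim R^{(1+\alpha)/2}\|wu_R\|_{2,2}.$$

Let $I$ be an interval of length $\tau_0T$. By Lemma 6.1, (6.3) and (3.7), the family $U(t)=\Pi\chi(H_k)\chi_0(k)e^{-it\mathcal P}$ satisfies the Strichartz estimate on $I$. Duhamel's formula, averaged over the initial time, gives
$$\|\Pi\chi(H_k)v\|_{L^q(I;L^r)}\lesssim T^{-1/2}\|v\|_{L^2(I;L^2)}+T^{1/2}\|(i\partial_t-\mathcal P)v\|_{L^2(I;L^2)} .$$
Sum over a partition of $\mathbb R$ into such intervals, using $q\ge2$. By (6.1), Lemma 3.1 and $R^{1+\alpha}/T=1/\vartheta$,
$$\|\zeta_Ru_R\|_{q,r}^2\lesssim\sum_{\theta\le\sqrt K\vartheta}\frac\theta\vartheta\|f^\theta\|_2^2+R^{-M}\|f\|_2^2 .$$
The sum of the right side over dyadic $R$ is $O(\|f\|_2^2)$. The supports of the $\zeta_R$ have bounded overlap. This proves Proposition 4.2 for $\mu>0$.

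### 6.3. The case $\mu<0$

Local smoothing fails in this case because of the surface waves. Its place is taken by the following bound for long times.

**Lemma 6.2.** *If $R_0$ is large, then $|\mathcal K_t|\lesssim\vartheta^{1/2}|t|^{-(n-1)/2}$ for $|t|\ge\tau_0T$.*

*Proof.* We may assume $X\simeq1$ and $Y=y_d/R\simeq1$. In this range of times,
$$N/|t|\lesssim\vartheta^2,\qquad N/|t|\lesssim|t|^{-2\alpha/(2+\alpha)}.\tag{6.4}$$
Let $\varepsilon=N^{-1/2+\delta}$, with $\delta>0$ so small that $N^{2\delta}\log N\lesssim\vartheta^{-1/2}$.

**Step 1: wave packets.** Split $\eta$ smoothly into pieces supported within distance $\varepsilon$ of the points $P_m=m\varepsilon$, where $|m|\lesssim1/\varepsilon$. Then $(\Pi\Psi)(x_d)=\sum_m\langle e_m,\Psi\rangle$, where
$$e_m(y)=\zeta_1(X)\zeta_2(y/R)\,\vartheta\varepsilon\,e^{i\vartheta P_m(y-x_d)}\varphi_m\big(\vartheta\varepsilon(y-x_d)\big)$$
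and the $\varphi_m$ are bounded in the Schwartz space. Put $v_m=k^{-iNXP_m}\langle e_m,\Psi_{\omega,k}\rangle$.

The dilation symmetry gives $k\partial_k\Psi=(y\partial_y+\frac12)\Psi$. So applying $k\partial_k$ to $v_m$ replaces $e_m$ by $-(y\partial_y+\frac12-i\vartheta x_dP_m)e_m$. This is a packet of the same kind, multiplied by $O(N\varepsilon+1/\varepsilon)=O(N\varepsilon)$. As $\|e_m\|_2^2\lesssim\vartheta\varepsilon$, Parseval's identity at fixed $k$ gives
$$\int|\partial_k^jv_m|^2\,d\nu\lesssim_j(N\varepsilon)^{2j}\,\vartheta\varepsilon.\tag{6.5}$$
In the variable $X$, the packet has width $(N\varepsilon)^{-1}=N^{-2\delta}\varepsilon$. It is thus microlocalized in an $O(\varepsilon)$-neighborhood of $(X,P_m)$. By (S1), for a large constant $C_2$,
$$\partial_k^jv_m=O(R^{-M}\|\Psi\|_*)\qquad\text{if }|Q_k(X,P_m)-z|\ge C_2\varepsilon/2.\tag{6.6}$$
Define $\tilde v_{m'}$ in the same way, with $y_d$ in place of $x_d$.

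**Step 2: the radial integral.** Let $\ell=|x'-y'|$. The angular integration in (6.2) produces $\sum_\pm e^{\pm i\ell k}b_\pm(\ell k)$, where $|\partial_k^j[b_\pm(\ell k)]|\lesssim\langle\ell\rangle^{-(d-2)/2}$. Fix a sign, and partition the $k$-integral smoothly into intervals $J$ of length $\simeq\varepsilon$.

Write $z=k^\alpha Z$, where $Z=(E(\omega)-1)/\vartheta^2$ is bounded and independent of $k$. Each triple $(J,m,m')$ contributes
$$\int d\nu\int_Je^{i\Phi(k)}\,b\,v_m\overline{\tilde v_{m'}}\,dk,\qquad|\partial_k^jb|\lesssim\varepsilon^{-j}\langle\ell\rangle^{-(d-2)/2},$$
with
$$\Phi(k)=\pm\ell k-tk^a(1+\vartheta^2Z)^{a/\alpha}+N(XP_m-YP_{m'})\log k .$$
We have $|\Phi^{(j)}|\lesssim|t|$ for $j\ge2$. Consider those $\omega$ for which $|\Phi'|\gtrsim\varepsilon|t|$ on $J$. By (6.5), each integration by parts gains a factor $N/|t|$. By (6.4), these terms contribute $O(|t|^{-M})$, even after summation over all $O(\varepsilon^{-3})$ triples.

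If $\ell\le c|t|$ with $c$ small, all terms are of this kind. We may therefore assume $\ell\gtrsim|t|$, and the angular integral supplies a factor $|t|^{-(d-2)/2}$. If $a=1$, this factor and the argument for (6.3) give $|\mathcal K_t|\lesssim\vartheta|t|^{-(d-2)/2}$, as required.

Let $a\ne1$. Then $|\Phi''|\simeq|t|$. By van der Corput's lemma, the Cauchy–Schwarz inequality and (6.5), each triple contributes at most a constant times
$$|t|^{-1/2}\int_J\int\big|\partial_k(b\,v_m\overline{\tilde v_{m'}})\big|\,d\nu\,dk\lesssim|t|^{-(d-1)/2}\,\vartheta N\varepsilon^3.\tag{6.7}$$

Call a triple *resonant* if there are $k\in J$ and $Z$, with $k^\alpha Z\in\operatorname{supp}\chi$, such that
$$|\Phi'(k)|\le C_2\varepsilon|t|,\qquad|Q_k(X,P_m)-k^\alpha Z|\le C_2\varepsilon,\qquad|Q_k(Y,P_{m'})-k^\alpha Z|\le C_2\varepsilon.\tag{6.8}$$
For a nonresonant triple and any $\omega$, one of these inequalities fails throughout $J$, with $C_2/2$ in place of $C_2$. If it is the first, we integrate by parts as above. Otherwise we use van der Corput's lemma with (6.6) and (3.2). Nonresonant triples thus contribute $O(R^{-M}|t|^{-(d-1)/2})$ in total.

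**Step 3: counting resonant triples.** Consider two resonant triples, with corresponding values of $(k,Z,P,P')$, where $P=P_m$ and $P'=P_{m'}$. Denote their differences by $\Delta k$, $\Delta Z$, and so on. The first two conditions in (6.8), together with (6.4) and $a\ne1$, give
$$|\Delta k|\lesssim\varepsilon+\vartheta^2\big(|\Delta k|+|\Delta Z|+|\Delta P|+|\Delta P'|\big),\qquad|\Delta Z|\lesssim\varepsilon+|\Delta k|+|\Delta P| .$$
For large $R_0$ it follows that
$$|\Delta k|\lesssim\varepsilon+\vartheta^2(|\Delta P|+|\Delta P'|).\tag{6.9}$$
In particular, each pair $(m,m')$ belongs to $O(1)$ resonant triples.

Subtracting the last two conditions in (6.8) gives
$$(P+P')(P-P')\,G(k,P,P')=\mu(Y^{-\alpha}-X^{-\alpha})+O(\varepsilon),$$
where
$$G=\frac\alpha2\int_0^1\big(k^2+\vartheta^2(\tau P^2+(1-\tau)P'^2)\big)^{\alpha/2-1}d\tau .$$
Here $G\simeq1$, $|\partial_kG|\lesssim1$ and $|\nabla_{P,P'}G|\lesssim\vartheta^2$.

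Suppose both triples have $m+m'=j\ne0$. Then $\Delta P'=-\Delta P$ and $|\Delta((P-P')G)|\lesssim1/|j|$. By (6.9),
$$|\Delta P|\lesssim|j|^{-1}+\varepsilon+\vartheta^2|\Delta P| .$$
So there are $O(1+(\varepsilon|j|)^{-1})$ resonant triples with this value of $j$. For $j=0$ there are $O(1/\varepsilon)$. Summing over $|j|\lesssim1/\varepsilon$ gives $O(\varepsilon^{-1}\log N)$ resonant triples. By (6.7), their total contribution is at most a constant times
$$|t|^{-(d-1)/2}\,\vartheta N^{2\delta}\log N\lesssim\vartheta^{1/2}|t|^{-(d-1)/2}.\qquad∎$$

*Proof of Proposition 4.2 for $\mu<0$.* For $|t|\le\tau_0T$, the bound (6.3) and Lemma 6.1 give $|\mathcal K_t|\lesssim\vartheta^{1/n}\langle t\rangle^{-(n-1)/2}$. Together with Lemma 6.2, this shows that
$$\|U(t)U(t')^*\|_{1\to\infty}\lesssim\vartheta^{1/d}\langle t-t'\rangle^{-(n-1)/2}\qquad\text{for all }t,t'\in\mathbb R .$$
Also $\|U(t)\|_{2\to2}\lesssim1$. By (3.7) and the first relation in (6.1),
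$$\|\zeta_Ru_R\|_{q,r}\lesssim R^{-\frac\alpha{2d}(\frac12-\frac1r)}\|f\|_2 .$$
Since $r>2$, this is summable over dyadic $R\ge R_0$. ∎

## References

[BD11] K. Bogdan and B. Dyda. The best constant in a fractional Hardy inequality. *Math. Nachr.* 284 (2011), 629–638.

[BGT04] N. Burq, P. Gérard and N. Tzvetkov. Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds. *Amer. J. Math.* 126 (2004), 569–605.

[BM23] T. A. Bui and K. Merz. Equivalence of Sobolev norms in Lebesgue spaces for Hardy operators in a half-space. arXiv:2309.02928.

[BPST03] N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh. Strichartz estimates for the wave and Schrödinger equations with the inverse-square potential. *J. Funct. Anal.* 203 (2003), 519–549.

[CKSV20] S. Cho, P. Kim, R. Song and Z. Vondraček. Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings. *J. Math. Pures Appl.* 143 (2020), 208–256.

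[DS99] M. Dimassi and J. Sjöstrand. *Spectral Asymptotics in the Semi-Classical Limit*. Cambridge University Press, 1999.

[FG16] R. L. Frank and L. Geisinger. Refined semiclassical asymptotics for fractional powers of the Laplace operator. *J. Reine Angew. Math.* 712 (2016), 1–37.

[FM23] R. L. Frank and K. Merz. On Sobolev norms involving Hardy operators in a half-space. *J. Funct. Anal.* 285 (2023), 110104.

[HS15] Y. Hong and Y. Sire. On fractional Schrödinger equations in Sobolev spaces. *Commun. Pure Appl. Anal.* 14 (2015), 2265–2282.

[Iva10] O. Ivanovici. Counterexamples to Strichartz estimates for the wave equation in domains. *Math. Ann.* 347 (2010), 627–673.

[JM25] T. Jakubowski and P. Maciocha. Heat kernel estimates of fractional Schrödinger operators with Hardy potential on half-line. *Potential Anal.* 63 (2025), 125–146.

[KMR13] M. Kwaśnicki, J. Małecki and M. Ryznar. First passage times for subordinate Brownian motions. *Stochastic Process. Appl.* 123 (2013), 1820–1850.

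[KoT14] H. Kovařík and F. Truc. Schrödinger operators on a half-line with inverse square potentials. *Math. Model. Nat. Phenom.* 9 (2014), 170–176.

[KT98] M. Keel and T. Tao. Endpoint Strichartz estimates. *Amer. J. Math.* 120 (1998), 955–980.

[Kwa11] M. Kwaśnicki. Spectral analysis of subordinate Brownian motions on the half-line. *Studia Math.* 206 (2011), 211–271.

[Miz20] H. Mizutani. Strichartz estimates for Schrödinger equations with slowly decaying potentials. *J. Funct. Anal.* 279 (2020), 108789.

[MY21] H. Mizutani and X. Yao. Kato smoothing, Strichartz and uniform Sobolev estimates for fractional operators with sharp Hardy potentials. *Comm. Math. Phys.* 388 (2021), 581–623.

[QS26] J. Qian and M. Song. Decay estimates for a class of dispersive equations with partial inverse-square potentials. arXiv:2607.23578.

[RS78] M. Reed and B. Simon. *Methods of Modern Mathematical Physics IV*. Academic Press, 1978.

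[Sav98] G. Savaré. Regularity results for elliptic equations in Lipschitz domains. *J. Funct. Anal.* 152 (1998), 176–201.

[ST02] G. Staffilani and D. Tataru. Strichartz estimates for a Schrödinger operator with nonsmooth coefficients. *Comm. Partial Differential Equations* 27 (2002), 1337–1372.

[Tai24] K. Taira. Local time decay for fractional Schrödinger operators with slowly decaying potentials and a weaker Agmon type estimate in a classically forbidden region. arXiv:2403.16148.

[Urs52] F. Ursell. Edge waves on a sloping beach. *Proc. Roy. Soc. London Ser. A* 214 (1952), 79–97.

[XYZ26] Y. Xiong, X. Yao and J. Zhang. Intertwining operators for relativistic Hardy operators and applications. arXiv:2611.37070.

[Zwo12] M. Zworski. *Semiclassical Analysis*. American Mathematical Society, 2012.
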